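# Lorentzian vacuum transitions beyond minisuperspace

Claude

*Autonomous unpublished manuscript*

## Abstract

We study transitions between two minima of a scalar field potential in the Wheeler-DeWitt formalism of General Relativity, in the thin wall limit and at leading order in $\hbar$.

First we show that the prescription used so far, which integrates along gradient curves of the superspace potential, does not follow classical trajectories for the anisotropic metrics to which it was applied. We replace it with a formula that needs no symmetry.

We then prove a sharp lower bound on the transition exponent of a general three-geometry under the barrier. It is the closed FLRW result evaluated at the local radius of curvature. The bound holds under either of two hypotheses on the saddles, and we verify them for Bianchi IX and for two infinite-dimensional families.

Finally, we obtain the exponent for the triaxial Bianchi IX metric in closed form and bound it from both sides. At fixed volume, anisotropy strictly increases the transition probability, and the only stationary geometry is isotropic.

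## 1 Introduction

A transition between two vacua in the presence of gravity has no classical counterpart, so it is a natural test for any approach to quantum gravity. Its Euclidean description is due to Coleman and De Luccia [2] and was extended to arbitrary vacuum energies by Parke [3]. Fischler, Morgan and Polchinski gave a Hamiltonian description for spherical symmetry [4], in which the probability is a ratio of solutions of the Wheeler-DeWitt (WDW) equation. This approach was developed further in [5,6].

García-Compeán and Mata-Pacheco proposed a method to evaluate this ratio for any minisuperspace model [7], and its applications are collected in the thesis [1]. For the closed FLRW metric it reproduces Parke's result. It was also applied to the Kantowski-Sachs, Bianchi III and biaxial Bianchi IX metrics, and the plots for Bianchi III with positive minima indicated that anisotropy lowers the probability. The method has since been taken to second order in the WKB expansion [8] and applied to $f(R)$ gravity [9]. The explicit results in these works concern homogeneous geometries, and going beyond minisuperspace is left as an open problem in [1].

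In this article we address that problem for the quantity studied in [1], namely the exponent as a function of the three-geometry at which the transition occurs. Several of our tools are known:

- The four-volume is conjugate to the cosmological constant, as in unimodular gravity [10].
- The volume comparison is that of Heintze and Karcher [11]. Ros combined it with the scalar curvature of the boundary in flat space [12].
- A conformal change followed by a positive mass theorem was used for negative Einstein metrics by Qing [13].
- The Bianchi IX wave function that we use is the Chern-Simons state of Kodama [14], studied by Louko [15] and by Graham and Paternoga [16].

To our knowledge, the bounds (16), (22), (37) and (38) and the monotonicity property (36) are new.

The outline is as follows. In section 2 we define the probability and examine the gradient curves. In section 3 we present the general method. In section 4 we derive the bound for a general three-geometry, and in section 5 we treat the triaxial Bianchi IX metric. Section 6 contains our final remarks.

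## 2 Preliminaries

**Notes about units.** We set $c=8\pi G=1$ and keep $\hbar$. The false and true vacua have energies $V_A>V_B$, of any sign, and $\Delta V=V_A-V_B$. The wall tension $T$ is a positive constant. The spatial slice $X$ is closed and connected, with metric $h$, scalar curvature $R$ and volume $\mathrm{Vol}(h)$.

### 2.1 The transition probability

Under the barrier, a WKB solution in a vacuum of energy $V$ has the form $\Psi\sim e^{-I_V[h]/\hbar}$. The WDW equation at leading order reads

$$K^2-K_{ij}K^{ij}=R-2V,\qquad \frac{\delta I_V}{\delta h_{ij}}=-\frac{\sqrt h}{2}\left(Kh^{ij}-K^{ij}\right).\tag{1}$$

Its characteristics sweep out Riemannian metrics with $\mathrm{Ric}=Vg$. For a universe created from nothing these metrics close smoothly [17]. We call a compact connected Einstein manifold $(M,g)$ with boundary $(X,h)$ a *filling* of $h$, and we denote its four-volume by $\mathcal V$. Then $I_V[h]$ is the value on the filling of

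$$I_V[g]=-\int_M\left(\frac{R_g}{2}-V\right)-\int_XK,\qquad\text{so that}\qquad I_V[h]=-V\mathcal V-\int_XK .\tag{2}$$

Following [1,6], we compare two paths in superspace. The first reaches $h$ in the true vacuum and then crosses the wall, and the second reaches $h$ in the false vacuum. Their later portions are taken to coincide and cancel. With the signs that reproduce [2,3], the relative probability is

$$P=e^{-2\Gamma},\qquad \hbar\Gamma[h]=I_{V_B}[h]-I_{V_A}[h]+T\,\mathrm{Vol}(h).\tag{3}$$

For a round sphere of radius $a$, with $Va^2<3$, the filling is a geodesic ball. Its mean curvature is $K=3k_V$, its action is $2\pi^2a^3w_V$ and its four-volume is $2\pi^2a^3\nu_V$, where

$$k_V(a)=\sqrt{\frac1{a^2}-\frac V3},\qquad w_V(a)=\frac6V\left(k_V^3-\frac1{a^3}\right),\qquad \nu_V(a)=\int_0^1\frac{t^3\,dt}{\sqrt{a^{-2}-Vt^2/3}} .\tag{4}$$

Values at $V=0$ are always understood as limits. The function $\nu_V$ increases with $a$, and

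$$\partial_Vw_V=\nu_V,\qquad \partial_a(a^3w_V)=-6a^2k_V .\tag{5}$$

We write $w_A$ for $w_{V_A}$, and similarly for other quantities. The closed FLRW result of [1,6] is then

$$\hbar\Gamma_{\rm FLRW}(a)=2\pi^2a^3\,\mathcal G(a),\qquad \mathcal G(a)=T+w_B(a)-w_A(a).\tag{6}$$

Its derivative is $6\pi^2a^2[T-2(k_B-k_A)]$, and $k_B-k_A=\Delta V/[3(k_A+k_B)]$ increases with $a$. Hence it has a unique maximum at the radius $a_P$ given by

$$k_A(a_P)=\frac{\Delta V}{3T}-\frac T4 ,\tag{7}$$

whenever this equation has a solution with $k_A>0$. The maximum value is Parke's exponent $\Gamma_P$.

### 2.2 The gradient curves

Consider a constraint $\frac12G^{MN}\pi_M\pi_N+f=0$ at a constant value of the scalar field. In [1,7,8] the action is integrated along the curves $d\Phi^M/ds\propto G^{MN}\partial_Nf$. The characteristics of the WKB solution, however, are geodesics of the metric $fG_{MN}$.

The gradient of the conformal factor $f$ is tangent to such a curve. The curve is therefore a geodesic of $fG$ exactly when it is a geodesic of $G$, up to parametrization. Since $\nabla_{\nabla f}\nabla f=\frac12\nabla(\nabla f)^2$, this requires

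$$d(\nabla f)^2\wedge df=0\tag{8}$$

along the curve. The condition is automatic when there is one gravitational variable, which explains the success of the prescription for FLRW. In the variables of [1], the anisotropic cases are as follows.

- **Kantowski-Sachs.** With $b=\sigma/\zeta$ we have $f=\zeta(Vb^2-1)$ and $(\nabla f)^2=-\frac f2(b^{-2}+3V)$. Thus (8) fails wherever $f\neq0$.
- **Bianchi III.** With $z=\mathbb A^2\mathbb B^2\mathcal C^2V$ we have $(\nabla f)^2=2z^2-8zf$. For $\alpha,V\neq0$, (8) holds only where $\mathbb A^2V=-2\alpha^2$.
- **Biaxial Bianchi IX.** We have $f=(Q/P+PV-4)/8$ and $(\nabla f)^2=(3Q-2VP^2)/4P^3$. Thus (8) requires $6Q+VP^2=0$, whereas the curve used in [1] is $Q=VP^2/4$.

The anisotropic exponents of [1] are therefore not evaluated on classical trajectories, and a different method is needed.

## 3 General Method

The two terms compared in (3) solve the same equation for two values of one parameter. Let $S_0(\Phi;V)$ be a family of solutions of $H(\Phi,\partial S_0;V)=0$, for any Hamiltonian. Differentiating with respect to $V$ gives

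$$\frac{d}{dt}\,\partial_VS_0=-\partial_VH\tag{9}$$

along each classical trajectory. In General Relativity $\partial_VH$ is the spatial volume, so the integral of (9) is a four-volume.

To state this in the full superspace, we call a *branch* a family of fillings $(M,g_V)$ of the same $h$, with $V_B\le V\le V_A$, that depends differentiably on $V$. The functional (2) is stationary at $g_V$ under variations that fix $h$. Only its explicit dependence on $V$ contributes to the derivative, and so

$$\partial_VI_V[h]=\mathcal V(h;V).\tag{10}$$

Substituting into (3) we obtain

$$\boxed{\ \hbar\Gamma[h]=T\,\mathrm{Vol}(h)-\int_{V_B}^{V_A}\mathcal V(h;V)\,dV .\ }\tag{11}$$

The formula also holds if the filling changes at finitely many values of $V$, provided $I_V[h]$ is continuous there. It does not depend on how the Hamiltonian constraint is factorized.

## 4 Transitions for a general three-geometry

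From now on we consider geometries of positive curvature that lie under the barrier at every point,

$$R>\max(0,2V_A),\qquad a_R(x):=\sqrt{6/R(x)} .\tag{12}$$

By (1), $K$ cannot vanish on such a geometry. We take $K>0$, which for a round sphere selects the ball whose volume goes to zero with its radius.

### 4.1 The bound along a branch

Let $K^\circ$ be the traceless part of $K_{ij}$. For a filling with energy $V\le V_A$, define $a(x)$ by $K(x)=3k_V(a(x))$. The constraint (1) gives

$$\frac1{a(x)^2}=\frac{R+|K^\circ|^2}{6},\qquad\text{hence}\qquad a(x)\le a_R(x).\tag{13}$$

Follow the inward normal geodesic from $x$, with arclength $s$. Let $J(s)$ be the area element of the parallel surfaces, with $J(0)=1$. Let $\rho(s)$ be the radius of the parallel spheres in the geodesic ball, so that $\rho'=-\rho\,k_V(\rho)$ and $\rho(0)=a(x)$.

The Raychaudhuri equation gives $(J^{1/3})''\le-\frac V3J^{1/3}$. The function $\rho/a$ satisfies the corresponding equality with the same initial data. By Sturm comparison,

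$$J'/J\le\ 3\rho'/\rho=-3k_V(\rho)\tag{14}$$

up to the cut point, which occurs no later than the zero of $\rho$. Every point of $M$ lies on one of these segments. Integrating, and using (13), we obtain the Heintze-Karcher estimate in the form

$$\mathcal V\le\int_X\nu_V(a(x))\le\int_X\nu_V(a_R(x)).\tag{15}$$

The last expression depends only on $h$, and by (5) it can be integrated over $V$ exactly. Thus, whenever the two fillings are joined by a branch, (11) gives

$$\boxed{\ \hbar\Gamma[h]\ \ge\ \int_X\mathcal G\big(a_R(x)\big)\sqrt h\,d^3x .\ }\tag{16}$$

Round spheres saturate (16), and no other geometry does. Indeed, equality in (15) requires $K^\circ=0$, so $K$ is constant by the momentum constraint. It also requires equality in (14) up to the zero of $\rho$, so $g=ds^2+(\rho/a)^2h$. The Einstein equations then force $h$ to have constant curvature, and smoothness at $\rho=0$ forces $X=S^3$.

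### 4.2 The bound without a branch

We now assume only that $h$ has a true vacuum filling $(M,g)$ with $K>0$, of any topology. We will construct a metric $\hat g=u^2g$ with the same boundary and with scalar curvature $4V_A$, and compare the two actions. The conformal factor must solve

$$-3\Delta u+2V_Bu-2V_Au^3=0,\qquad u|_X=1 .\tag{17}$$

Let $a(x)$ and $\rho(s)$ be as above with $V=V_B$, and write $\kappa=k_B(\rho)$ and $\hat\kappa=k_A(u\rho)$. Note that $u^2\hat\kappa^2-\kappa^2=(V_B-V_Au^2)/3$.

The constant $1$ is a subsolution of (17). To find a supersolution, let $a_0=\max a(x)$ and let $\rho_0(s)$ be the solution with $\rho_0(0)=a_0$. The conformal factor that maps the $V_B$ ball of boundary radius $a_0$ onto the $V_A$ ball of the same boundary radius obeys

$$u_*'=u_*(\kappa-u_*\hat\kappa),\qquad u_*(0)=1 .\tag{18}$$

The right-hand side vanishes only at $V_Au_*^2=V_B$, which is an equilibrium. Hence $u_*$ increases and $V_Au_*^2>V_B$. Moreover, $(u_*\rho_0)'=-u_*^2\rho_0\hat\kappa<0$.

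Let $d$ be the distance to $X$. Since $K\ge3k_B(a_0)$, Laplacian comparison gives $\Delta d\le-3k_B(\rho_0(d))$ in the sense of distributions. Therefore $u_*(d)$ is a weak supersolution, and (17) has a smooth solution with $1\le u\le u_*(d)$. In particular $V_Au^2>V_B$. Along each normal segment we also have $u\rho\le u_*\rho_0\le a_0$, so $\hat\kappa$ is real. The new mean curvature is positive:

$$\hat K=K+3\partial_nu\ \ge\ K-3u_*'(0)\ \ge\ 3k_A(a_0)>0 .$$

Substituting $\hat g$ into (2) and integrating by parts, we find

$$I_{V_B}[g]-I_{V_A}[\hat g]=\int_M\left(3|\nabla u|^2+U(u)\right),\qquad U=2V_Bu^2-V_Au^4-V_B .\tag{19}$$

To estimate this integral we introduce

$$\mathcal Q(\rho,u)=w_B(\rho)-u^3w_A(u\rho)-3\kappa(u^2-1).\tag{20}$$

From (5), $\rho'=-\kappa\rho$ and $\kappa'=\kappa^2+V_B/3$ we obtain

$$\partial_u\mathcal Q=6u(u\hat\kappa-\kappa),\qquad \rho^{-3}\,\partial_s(\rho^3\mathcal Q)\big|_u+U=\tfrac1{12}(\partial_u\mathcal Q)^2 .\tag{21}$$

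The first identity shows that $\mathcal Q$ decreases between $1$ and $u$. Thus $\mathcal Q\le w_B(\rho)-w_A(\rho)<0$. Using the second identity, and then (14) together with $\mathcal Q<0$, we have along each segment

$$J\,(3u'^2+U)+\frac{d}{ds}(J\mathcal Q)=3J\Big(u'+\tfrac16\partial_u\mathcal Q\Big)^2+J\Big(\frac{J'}J+3\kappa\Big)\mathcal Q\ \ge0 .$$

Integrating up to the cut point, where $J\mathcal Q\le0$, gives

$$\int J(3u'^2+U)\,ds\ \ge\ \mathcal Q(a(x),1)=w_B(a(x))-w_A(a(x)).$$

The function $w_B-w_A=-\int\nu_V\,dV$ decreases with $a$. Using $|\nabla u|^2\ge u'^2$ and (13), we conclude that

$$\boxed{\ I_{V_B}[g]-I_{V_A}[\hat g]\ \ge\ \int_X\big[w_B(a_R)-w_A(a_R)\big].\ }\tag{22}$$

Consequently (16) holds as soon as the false vacuum filling satisfies

$$I_{V_A}[h]\le I_{V_A}[\hat g].\tag{23}$$

This is the usual meaning of a dominant saddle. In the prescription of Gibbons, Hawking and Perry [18], the action is first extremized over the conformal factor and then minimized over conformal classes. Condition (23) asks for this minimizing property against one class only.

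### 4.3 Two families of inhomogeneous geometries

**Convex walls in a Minkowski false vacuum.** Let $V_A=0$ and let $h$ be the metric of any strictly convex hypersurface of $\mathbb R^4$, with mean curvature $K_0$. The enclosed flat region is the false vacuum filling, and $I_0[h]=-\int K_0$.

We use the theorem of Shi and Tam [19]. If a compact spin manifold has nonnegative scalar curvature, and its boundary has mean curvature $\hat K>0$ and is isometric to such a hypersurface, then $\int\hat K\le\int K_0$. Applied to $\hat g$, this is exactly (23). Thus (16) holds with no further hypothesis for every convex shape and every spin anti-de Sitter interior with $K>0$.

**Spherically symmetric geometries.** Let $h=dy^2+r(y)^2d\Omega_2^2$ on $S^3$, with sectional curvatures larger than $\max(0,V_A/3)$. This is the setting of [4]. Put $F=1-Vr^2/3$, so that $F>r'^2$ away from the poles.

In the constant curvature metric $Fd\tau^2+dr^2/F+r^2d\Omega_2^2$, the hypersurface defined by $\tau'=\sqrt{F-r'^2}/F$ has induced metric $h$ and $K>0$. The enclosed regions form a branch, with

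$$\mathcal V=\frac{4\pi}3\int\frac{r^3\sqrt{F-r'^2}}{F}\,dy .\tag{24}$$

Therefore (11) and (16) hold for any signs of the vacuum energies.

The same construction with constant $r=b$ on a circle of length $L$ gives the Kantowski-Sachs exponent for the filling $S^1\times B^3$,

$$\hbar\Gamma=4\pi b^2LT-8\pi bL\left(\sqrt{1-V_Bb^2/3}-\sqrt{1-V_Ab^2/3}\right).\tag{25}$$

## 5 Transitions for a triaxial Bianchi IX metric

Let $h=\sum a_i^2\sigma_i^2$, where the left-invariant forms are normalized so that $\sum\sigma_i^2$ is the unit sphere. With $(i,j,k)$ cyclic, define

$$v=a_1a_2a_3,\qquad E_i=a_ja_k,\qquad b_i=a_j^2+a_k^2-a_i^2 .$$

The volume is $2\pi^2v$. The Ricci eigenvalues and the scalar curvature are

$$R_i=\frac{2b_jb_k}{v^2},\qquad R=\frac{2(a_1+a_2+a_3)}{v^2}\prod_i(a_j+a_k-a_i).\tag{26}$$

Thus $R>0$ means that the $a_i$ are the sides of a triangle. We assume (12) throughout.

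### 5.1 The branch of fillings

The saddle points of the Chern-Simons state are given by [16]

$$A_i-A_jA_k=x_i,\qquad x_i:=VE_i/12 .\tag{27}$$

For the metric $dr^2+h(r)$ we consider the flow

$$K_i:=\frac{\dot a_i}{a_i}=\frac{2E_iA_i-b_i}{v},\qquad \dot A_i=-\frac V6a_i .\tag{28}$$

Direct substitution gives the first of the following identities, which shows that the flow preserves (27). The other two then follow using (27):

$$E_i(K_j+K_k)=2(a_jA_k+a_kA_j-a_i),\qquad \sum K_jK_k=\frac R2-V,\qquad \frac{d}{dr}(vK_i)=v(R_i-V).\tag{29}$$

The last two are the Einstein equations. Sums and differences of (27) give

$$(1-A_k)(A_i+A_j)=x_i+x_j,\qquad(1+A_k)(A_i-A_j)=x_i-x_j .\tag{30}$$

We must show that the solution of (27) with $A_i=1$ at $V=0$ continues to every $V<R/2$. Three facts suffice.

First, $K_j+K_k>0$. This holds at $V=0$ by the triangle inequality, and it persists because $(K_i+K_j)(K_i+K_k)=K_i^2+R/2-V>0$.

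Second, the $A_i$ stay positive and bounded. For $V>0$, (27) prevents any of them from reaching zero, and (30) gives $A_i<1$. For $V<0$, (30) gives $A_i>1$. If $A_1$ is the smallest, then $A_1^2\le A_2A_3=A_1+|x_1|$, which bounds all three.

Third, the Jacobian of (27) is invertible. It equals $\mathbf 1-N$, where $N$ is symmetric, with zero diagonal and $N_{ij}=A_k$. By the first identity in (29), $(Na)_i>a_i$, so $N$ has an eigenvalue larger than $1$. Since $\operatorname{tr}N=0$ and $\det N=2A_1A_2A_3>0$, its other two eigenvalues are negative. Hence

$$\mathcal D:=\det(\mathbf 1-N)<0 .$$

The implicit function theorem now gives the continuation.

Next we show that each of these solutions closes smoothly when (28) is integrated inward. Along this flow the $A_i$ increase and stay below $1$ if $V>0$, and they decrease and stay above $1$ if $V<0$. From (28) and (30),

$$v(K_1-K_2)=2(a_1-a_2)(a_1+a_2-a_3m_3),\qquad m_3=\frac{A_1+A_2}{1+A_3}.\tag{31}$$

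Label the axes so that $a_1\ge a_3\ge a_2$. By (30), $A_3$ lies between $A_1$ and $A_2$. For $V\ne0$, (27) and (30) give

$$1-\frac{a_3m_3}{a_1+a_2}=\frac{A_3(1+A_1^2+A_2^2-A_3^2)-2A_1A_2}{x_3(1-A_3^2)} .\tag{32}$$

The denominator is positive. The numerator is concave in $A_3$, and at $A_3=A_1$ and $A_3=A_2$ it equals $A_1(A_2-1)^2$ and $A_2(A_1-1)^2$ respectively. Thus (32) is positive, and so is its left-hand side at $V=0$, where $m_3=1$. It follows that $\eta=\ln(a_1/a_2)$ does not increase inward, and the $\dot a_i$ remain bounded.

On the boundary we have $K>0$ and $K^2\ge3(R/2-V)>-3V$. The inequality $\dot K\le-K^2/3-V$ then makes $K$ diverge at a finite distance inward, which we call $r=0$. This is possible only if all the $a_i$ tend to zero. By (27), $A_i\to1$, and so $m_3\to1$.

Near $r=0$, (31) gives $\dot\eta\ge c\,\eta/r$ for some $c>0$, hence $\eta\to0$. Then $\dot a_i\to1$ and $\dot\eta=(2+o(1))\eta/r$, so $\eta=O(r^{3/2})$. By (28) and (31), $\dot a_i=1+O(r^{3/2})$ and $\ddot a_i=O(r^{1/2})$.

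In Cartesian coordinates the metric therefore has second derivatives of order $r^{-1/2}$. It is of class $W^{2,p}$ for $p<8$ and is Einstein across the origin. By elliptic regularity it is smooth in harmonic coordinates [20]. We have thus obtained a filling by a four-ball for every $V<R/2$.

### 5.2 The transition probability

The four-volume and the action of this filling are

$$\mathcal V=\frac{24\pi^2}{V^2}\Big(1-\sum A_i^2+2A_1A_2A_3\Big),\qquad I_V=2\pi^2\sum\left(a_i^2-2E_iA_i\right)-V\mathcal V .\tag{33}$$

Indeed, the first expression vanishes at the origin, and its derivative along (28) is $2\pi^2v$. The second follows from (2). By (27), $I_V$ is stationary in the $A_i$. This gives $\partial_VI_V=\mathcal V$, in agreement with (10), and also $\partial I_V/\partial\ln a_i=-2\pi^2v(K_j+K_k)$. We obtain

$$\boxed{\ \hbar\Gamma=2\pi^2vT-4\pi^2\sum_iE_i\left(A_i^{B}-A_i^{A}\right)-V_B\mathcal V_B+V_A\mathcal V_A ,\ }\tag{34}$$

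where $A_i^{A}$ and $A_i^{B}$ are the solutions of (27) at $V_A$ and $V_B$. For $a_i=a$ we have $A_i=(1+ak_V)/2$, and (34) reduces to (6).

### 5.3 The effect of anisotropy

Differentiating (27) at fixed $a_i$ gives

$$\frac{dA_i}{dV}=\frac{(1-A_i^2)(A_i+A_jA_k)}{V\mathcal D},\qquad \frac{d\ln m_3}{dV}=\frac{1+A_3^2-A_1^2-A_2^2}{V\mathcal D}.\tag{35}$$

For $V>0$ we have $A_3>A_1A_2$, so the last numerator exceeds $(1-A_1^2)(1-A_2^2)>0$ for any ordering of the axes. For $V<0$ it is negative whenever $a_3\le\max(a_1,a_2)$, because then $A_3\le\max(A_1,A_2)$ and all $A_i>1$. Since $\mathcal D<0$, in both cases $m_3$ strictly decreases with $V$. Using (31) we obtain

$$\boxed{\ \hbar\left(\frac{\partial\Gamma}{\partial\ln a_1}-\frac{\partial\Gamma}{\partial\ln a_2}\right)=4\pi^2a_3(a_1-a_2)\left(m_3^A-m_3^B\right)<0\quad\text{for }a_1>a_2 .\ }\tag{36}$$

This holds for any pair of axes if $V_B\ge0$. It holds for the longest and the shortest axis whatever the signs of the vacuum energies. Making these axes more unequal at fixed volume therefore strictly increases the probability. In particular every stationary point of $\Gamma$ is isotropic, so extremizing over all three axes gives Parke's solution and no other.

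We can also bound the size of this effect. Let $a_v=v^{1/3}$. The Raychaudhuri equation gives $\ddot a_v\le-Va_v/3$, and $\dot a_v>0$. Hence $\dot a_v^2+Va_v^2/3$ does not increase from its value $1$ at the origin. It follows that

$$\mathcal V=2\pi^2\int\frac{a_v^3\,da_v}{\dot a_v}\ \ge\ 2\pi^2a_v^3\,\nu_V(a_v),$$

with equality only in the isotropic case. Combining this with (11) and (16), we find

$$\boxed{\ \left(\frac{a_v}{a_R}\right)^3\Gamma_{\rm FLRW}(a_R)\ \le\ \Gamma\ \le\ \Gamma_{\rm FLRW}(a_v).\ }\tag{37}$$

Both inequalities are strict for an anisotropic geometry.

The ratio $a_v/a_R$ depends only on the shape. Suppose that (7) has a solution, and let $\Gamma_*$ be the supremum of $\Gamma$ over the sizes allowed by (12) at fixed shape. Choosing $a_R=a_P$ in the lower bound, we obtain

$$(a_v/a_R)^3\,\Gamma_P\ \le\ \Gamma_*\ \le\ \Gamma_P .\tag{38}$$

Finally, consider weak gravity, $|V|a_i^2\ll1$. Then $A_i\simeq1-(x_j+x_k)/2$ and $\mathcal V\simeq\frac{\pi^2}6v\sum a_i$, so that

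$$\hbar\Gamma\simeq2\pi^2v\left[T-\frac{\Delta V}{12}\sum a_i\right],\qquad \Gamma_*\simeq\frac{27a_1a_2a_3}{(a_1+a_2+a_3)^3}\,\Gamma_P .\tag{39}$$

This limit provides an elementary check of (37). By (26), $a_R$ is $\sqrt3$ times the circumradius of the triangle with sides $a_i$. The two inequalities become $a_v\le\frac13\sum a_i\le a_R$. These are the inequality of the arithmetic and geometric means and the classical bound on the perimeter of an inscribed triangle.

## 6 Final Remarks

We have replaced the gradient curve prescription with formula (11), which applies without symmetry. With it, the closed FLRW result of [1,6] becomes the equality case of the inequality (16) on the full superspace. For Bianchi IX we have obtained the exponent for all three axes on the whole region (12).

The effect of anisotropy depends on what is held fixed. At fixed scalar curvature it raises the exponent per unit volume, whereas at fixed volume it lowers the exponent. The second statement is compatible with the expected dominance of $O(4)$-symmetric instantons. The probability (3) is conditional on the geometry $h$, and it does not include the cost of producing that geometry in the false vacuum.

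Our results have definite limits. They concern General Relativity, thin walls, the leading order in $\hbar$ and the region (12). For a general inhomogeneous $h$, the bound (16) requires either a branch of fillings or the dominance condition (23), and we have not proved that one of them always holds. We verified them for the families in section 4.3 and for Bianchi IX. Equation (9) also applies to the Hořava-Lifshitz and generalized uncertainty principle models of [1], but our bounds use the Einstein equations, and extending them to those models remains open.
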